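\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{thm}{\sc theorem}
\newtheorem{dfn}[thm]{\sc definition}
\newtheorem{lem}[thm]{\sc lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\sc Example}

\newcommand{\Aop}{{A^\mathrm{op}}}
\newcommand{\umod}{U\mbox{-}\mathbf{Mod}}
\newcommand{\modu}{U^\mathrm{op}\mbox{-}\mathbf{Mod}}
\newcommand{\lact}{{\,{\scriptstyle\rhd}\,}}
\newcommand{\ract}{{\,{\scriptstyle\lhd}\,}}
\newcommand{\blact}{{\,{\scriptstyle\blacktriangleright}\,}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\newenvironment{pf}
{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Duality for $\times_A$-Hopf algebras via one bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

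\begin{abstract}
The duality theorem of Kowalzig and Kr\"ahmer for a
$\times_A$-Hopf algebra $U$ is given a short proof based on the
$U$-bimodule $U\otimes M$. The proof uses no derived categories,
spectral sequences or identities for the translation map, and it
needs only one-sided flatness of $U$ over $A$ in place of
biprojectivity.
\end{abstract}
\maketitle

\section{Introduction}
Group, Lie algebra, Lie-Rinehart and Hochschild (co)homology are,
under the usual projectivity assumptions, instances of
$$
  \Ext^\bullet_U(A,M),\qquad \Tor_\bullet^U(N,A),
$$
where $U$ is a $\times_A$-Hopf algebra with base algebra $A$, and
$M$ and $N$ are a left and a right $U$-module. In this generality,
Kowalzig and Kr\"ahmer \cite{KK} proved a Poincar\'e duality
theorem which contains those of Van den Bergh \cite{VdB} and
Huebschmann \cite{Hue}.

The purpose of this note is to give a simpler proof of their
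theorem. It yields the following statement:

\begin{thm}\label{main}
Let $U$ be a $\times_A$-Hopf algebra such that the right
$A$-module $U_\ract$ is flat. Then the tensor product over $A$
lifts to a functor
$$
  \otimes:\umod\times\modu\to\modu,
$$
and there are products, natural in $M\in\umod$ and $N\in\modu$,
$$
  \smallfrown\,\,:\Ext^m_U(A,M)\times\Tor_n^U(N,A)\to
  \Tor^U_{n-m}(M\otimes N,A),\qquad m,n\ge0.
$$

Suppose moreover that $A\in\umod$ has a finite resolution by
finitely generated projectives, and that $\Ext^\bullet_U(A,U)$
vanishes outside one degree $d\ge0$. Put $A^*:=\Ext^d_U(A,U)$.
Then there is a canonical class $[\omega]\in\Tor_d^U(A^*,A)$ for
which
$$
  \cdot\smallfrown[\omega]:\Ext^m_U(A,M)\to
  \Tor^U_{d-m}(M\otimes A^*,A)
$$
is bijective for all $m\ge0$ whenever $\Tor^A_q(M,A^*)=0$ for all
$q>0$.
\end{thm}

In \cite[Theorem~1]{KK}, $U$ is assumed to be $A$-biprojective,
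meaning that both ${}_\lact U$ and $U_\ract$ are projective. This
is strictly stronger than our hypothesis (Example~\ref{flat}).
When it holds, our $\otimes$, $\smallfrown$ and $[\omega]$ are
those of \cite{KK} up to a sign convention
(Section~\ref{compare}).

The proof starts from the remark that the left module
$B_M:=U\otimes M$ is a $U$-bimodule, and that for a left module
$X$ and a right module $N$
$$
  B_M\otimes_UX\simeq X\otimes M,\qquad
  N\otimes_UB_M\simeq M\otimes_AN.
$$
The second isomorphism supplies the right action on $M\otimes_AN$.
Next, let $P$ be a projective resolution of $A$. The cap product
with $[\omega]$ is by definition the map that
\begin{equation}\label{roof}
  \Hom_U(P,M)\longleftarrow\Hom_U(P,P\otimes M)
  \longrightarrow A^*\otimes_UB_M\otimes_UP
\end{equation}
induces in (co)homology. Here the left arrow is a
quasi-isomorphism by the comparison theorem, and the right arrow
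is evaluation on $\omega$. The hypothesis on $M$ turns out to say
that $\Tor^U_q(A^*,B_M)=0$ for $q>0$, and then the five lemma
shows that the right arrow is a quasi-isomorphism too.

The only earlier proof of the general statement known to us is
that of \cite{KK}. There, the action on $M\otimes_AN$ and the
tensor flip (\ref{flip}) are verified using Schauenburg's
identities for the translation map. Both are then extended to
derived categories, the cap product is compared with the Yoneda
product, and a spectral sequence completes the argument. None of
these steps is needed here: the module axioms are inherited from
$B_M$, the flip is the associativity of $\otimes_U$, and the map
that we prove to be bijective is the cap product as defined.

Other proofs exist in special cases. For groups, see Bieri and
Eckmann \cite{BE} and Brown \cite[VIII.10]{Bro}. For $U=A^e$ and
invertible $A^*$, Lambre \cite{Lam} shows by dimension shifting
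that the cap product is bijective. For $U=A^e$ and $A^*$ flat over
$A$, Le Clainche \cite[Section~2]{LeC} gives a short derivation of
a duality isomorphism from the dual resolution, without
identifying it with a cap product. The argument below needs no
assumption of this kind on $A^*$, and no compatibility of
products with connecting homomorphisms.

What we contribute is the arrangement around $B_M$ and
(\ref{roof}); the ingredients are known. The dual resolution and
the fundamental class are taken from the theory of duality groups
\cite{BE,Bro}. Products are described through lifts of cocycles to
chain maps in \cite[V.4]{Bro} for groups, and by Armenta
\cite{Arm} in Hochschild theory. Representing a right exact
functor by a bimodule goes back to Eilenberg \cite{Eil} and Watts
\cite{Wat}. Finally, the isomorphisms (\ref{galoisM}) and
(\ref{flip}) appear in \cite[Sections~3.3 and~3.4]{KK}, and the
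former also underlies \cite[Theorem~3.5]{Sch2}. Both are proved
below.

\section{Preliminaries}
\subsection{Notation}\label{notation}
We fix a commutative ring $k$, unital associative $k$-algebras $A$
and $U$, and an algebra map
$\eta:A^e=A\otimes_k\Aop\to U$. The categories of left and of
right $U$-modules are $\umod$ and $\modu$. For $a,b\in A$, an
element $y$ of a left module and an element $w$ of a right module
we write, as in \cite{KK},
$$
  a\lact y\ract b:=\eta(a\otimes_kb)y,\qquad
  a\blact w:=w\,\eta(1\otimes_ka).
$$
For $X,M\in\umod$ and $N\in\modu$, tensor products over $A$ are
formed as
$$
  X\otimes_AM:=X_\ract\otimes_A{}_\lact M,\qquad
  M\otimes_AN:=M_\ract\otimes_A{}_\blact N,
$$
and $\Tor^A$ refers to the same actions. With its factors written
in the opposite order, $M\otimes_AN$ is denoted by
$N\otimes_\Aop M$.

If $U_\ract$ is flat, then so is $X_\ract$ for every projective
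$X\in\umod$. In that case $\Tor^A$ can be computed from a
$U$-projective resolution of its first argument.

\subsection{Complexes \cite{Bro}}\label{complexes}
For chain complexes $P,Z$ in $\umod$, the cochain complex
$\Hom_U(P,Z)$ consists in degree $m$ of the families $f$ of
$U$-linear maps $P_i\to Z_{i-m}$. Its differential is
$Df=\partial f-(-1)^mf\partial$. Modules are viewed as complexes
in degree $0$.

We use the comparison theorem in the following form
\cite[Theorem~I.8.5]{Bro}: if $P$ is a complex of projectives with
$P_i=0$ for $i<0$, then $\Hom_U(P,\cdot)$ preserves
quasi-isomorphisms.

For $N\in\modu$, a cycle $z\in N\otimes_UP_n$ defines a map
$$
  \ev_z:\Hom_U(P,Z)\to N\otimes_UZ,\qquad
  f\mapsto(\id_N\otimes_Uf)(z),
$$
which is natural in $Z$. Since $\partial z=0$, we have
$\ev_zD=\partial\,\ev_z$, so we obtain maps
\begin{equation}\label{ev}
  \ev_z:H^m(\Hom_U(P,Z))\to H_{n-m}(N\otimes_UZ).
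\end{equation}
They depend only on the homology class of $z$, because
$\id_N\otimes_Uf$ takes boundaries to boundaries when $Df=0$.

\subsection{$\times_A$-Hopf algebras \cite{Tak,Sch1,Sch2}}
By \cite[Theorem~5.1]{Sch1}, a $\times_A$-bialgebra structure on
$U$ in the sense of Takeuchi \cite{Tak} amounts to a monoidal
structure $\otimes$ on $\umod$ whose underlying operation on
$A$-bimodules is strictly $\otimes_A$. The reader may take this as
the definition. Thus $X\otimes M$ is $X\otimes_AM$ with a left
$U$-action, and tensor products of $U$-linear maps are $U$-linear.
Moreover, $A$ is a left $U$-module, and the canonical isomorphism
$A\otimes M\simeq M$ is $U$-linear. In Sweedler notation, the
action is $u(x\otimes_Ay)=u_{(1)}x\otimes_Au_{(2)}y$.

\begin{dfn}[\cite{Sch2}]
A $\times_A$-Hopf algebra is a $\times_A$-bialgebra $U$ with
bijective Galois map
$$
  \beta:U\otimes_\Aop U\to U\otimes U,\qquad
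  u\otimes_\Aop v\mapsto u(1\otimes_Av)=u_{(1)}\otimes_Au_{(2)}v.
$$
\end{dfn}

Hopf algebras over $k$, the algebras $A^e$ and the universal
enveloping algebras of Lie-Rinehart algebras are of this type,
see \cite{KK}. The next example is covered by Theorem~\ref{main}
without being biprojective.

\begin{ex}\label{flat}
Let $A=k=\mathbb Z$, let $G$ be the group of order two, and let
$H\simeq\mathbb Z\times\mathbb Q$ be the ring of functions
$G\to\mathbb Q$ with integral value at the identity. Then
$H\otimes_\mathbb ZH$ is the analogous ring for $G\times G$, so
the group law makes $H$ a Hopf algebra. With
$R=\mathbb Z[x_1,\ldots,x_d]$ and the $x_i$ primitive, the Hopf
algebra
$U=H\otimes_\mathbb ZR\simeq R\times(\mathbb Q\otimes_\mathbb ZR)$
is flat but not projective over $\mathbb Z$. The Koszul complex of
$R$ is a finite resolution of $\mathbb Z$ by finitely generated
projective $U$-modules, and it shows that
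$\Ext^\bullet_U(\mathbb Z,U)\simeq\Ext^\bullet_R(\mathbb Z,R)$ is
concentrated in degree $d$.
\end{ex}

\section{Tensor and cap products}
From now on, $U$ is a $\times_A$-Hopf algebra with $U_\ract$ flat.

\subsection{The bimodule $U\otimes M$}
Let $M\in\umod$. Right multiplication by $v\in U$ is an
endomorphism of the left module $U$. By functoriality of
$\otimes$, the left module
$$
  B_M:=U\otimes M
$$
is therefore a $U$-bimodule with
$(u\otimes_Ay)v:=uv\otimes_Ay$.

\begin{lem}\label{bimodule}
For $X,M\in\umod$ and $N\in\modu$ there are natural isomorphisms
\begin{align}
  B_M\otimes_UX&\to X\otimes M,&
  (u\otimes_Ay)\otimes_Ux&\mapsto ux\otimes_Ay,\label{right}\\
  M\otimes_AN&\to N\otimes_UB_M,&
  y\otimes_Aw&\mapsto w\otimes_U(1\otimes_Ay)\label{left}
\end{align}
of left $U$-modules and of $k$-modules, respectively. Furthermore,
\begin{equation}\label{tor}
  \Tor^U_q(N,B_M)\simeq\Tor^A_q(M,N),\qquad q\ge0.
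\end{equation}
\end{lem}
\begin{pf}
For fixed $x$, the map (\ref{right}) is the tensor product of
$u\mapsto ux$ with $\id_M$, so it is $U$-linear. Its inverse is
$x\otimes_Ay\mapsto(1\otimes_Ay)\otimes_Ux$, which is well defined
as $(1\otimes_Ay)\eta(1\otimes_ka)=1\otimes_Aa\lact y$.

The bijection $\beta$ is left $U$-linear and commutes with right
multiplication in the second tensor factor. Applying
$\cdot\otimes_UM$ for this right action gives an isomorphism of
left modules
\begin{equation}\label{galoisM}
  U\otimes_\Aop M\to B_M,\qquad
  u\otimes_\Aop y\mapsto u(1\otimes_Ay),
\end{equation}
and applying $N\otimes_U\cdot$ to it gives (\ref{left}).

Finally, let $Q\to M$ be a projective resolution. As $U_\ract$ is
flat, $U\otimes Q$ is a resolution of the left module $B_M$. By
(\ref{left}) we have
$$
  N\otimes_U(U\otimes Q)\simeq Q\otimes_AN.
$$
In each degree the right hand side is an exact functor of $N$, so
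the left $U$-modules $U\otimes Q_j$ are flat. Taking homology thus
yields (\ref{tor}).
\end{pf}

\begin{dfn}\label{action}
For $M\in\umod$ and $N\in\modu$, let $M\otimes N$ be $M\otimes_AN$
with the right $U$-action transported from $N\otimes_UB_M$ along
(\ref{left}).
\end{dfn}

This is functorial in $M$ and $N$. The two ways of bracketing
$N\otimes_UB_M\otimes_UX$ give the natural isomorphism
\begin{equation}\label{flip}
\begin{split}
  N\otimes_U(X\otimes M)&\simeq(M\otimes N)\otimes_UX,\\
  w\otimes_U(x\otimes_Ay)&\mapsto(y\otimes_Aw)\otimes_Ux.
\end{split}
\end{equation}

\subsection{The product $\smallfrown$}
Let $\varepsilon:P\to A$ be a projective resolution in $\umod$.
The homology of $P\otimes M$ is $\Tor^A_\bullet(A,M)$, so
$\varepsilon\otimes\id_M:P\otimes M\to M$ is a quasi-isomorphism.
By the comparison theorem, it induces an isomorphism
\begin{equation}\label{lift}
  H^m(\Hom_U(P,P\otimes M))\simeq\Ext^m_U(A,M).
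\end{equation}
A cocycle $f:P\to P\otimes M$ whose class corresponds to
$\varphi\in\Ext^m_U(A,M)$ will be called a lift of $\varphi$.

\begin{dfn}\label{cap}
For $\varphi\in\Ext^m_U(A,M)$ with lift $f$ and a cycle
$z\in N\otimes_UP_n$ we put, using (\ref{flip}),
$$
  \varphi\smallfrown[z]:=[\ev_z(f)]\in
  H_{n-m}(N\otimes_U(P\otimes M))\simeq
  \Tor^U_{n-m}(M\otimes N,A).
$$
\end{dfn}

By Section~\ref{complexes} this is well defined. It is bilinear
and natural in $M$ and $N$, since (\ref{ev}) is bilinear and
(\ref{ev}), (\ref{flip}) and (\ref{lift}) are natural. It is also
independent of $P$. Indeed, if $g:P\to P'$ and $h:P'\to P$ are
comparison maps between two resolutions, then
$f':=(g\otimes\id_M)fh$ is a lift of $\varphi$ for $P'$, and $f'g$
is cohomologous to $(g\otimes\id_M)f$ because $hg$ is homotopic to
$\id_P$. This proves the first part of Theorem~\ref{main}.

\section{Duality and the end of the proof}
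We now add the assumptions on $A$ from the second part of
Theorem~\ref{main}. The right action of $U$ on
$A^*=\Ext^d_U(A,U)$ is induced by right multiplication in $U$.

\subsection{The fundamental class}
Write $X^\vee:=\Hom_U(X,U)$. If $X$ is finitely generated
projective, then so is the right module $X^\vee$, and the
canonical maps
\begin{equation}\label{linalg}
  X^\vee\otimes_UZ\to\Hom_U(X,Z),\qquad
  N\otimes_UX\to\Hom_{U^\mathrm{op}}(X^\vee,N)
\end{equation}
are bijective for all $Z\in\umod$ and $N\in\modu$. This is clear
for $X=U$ and passes to finite sums and to summands. For $N=U$ it
says that $X$ is its own double dual.

Let $P$ be a resolution of $A$ by finitely generated projectives
with $P_i=0$ for $i>\ell$. If $\ell>d$, then $\Ext^\ell_U(A,U)=0$,
so $P_{\ell-1}^\vee\to P_\ell^\vee$ is surjective and hence split.
Dually, $P_\ell\to P_{\ell-1}$ is a split injection, and we may
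replace $P_{\ell-1}$ by its cokernel and $P_\ell$ by $0$. We can
therefore fix $P$ with $P_i=0$ for $i>d$. Then
\begin{equation}\label{dual}
  0\to P_0^\vee\to\cdots\to P_d^\vee
  \xrightarrow{\ \pi\ }A^*\to0
\end{equation}
is a projective resolution of $A^*$, where $\pi$ sends a cocycle
to its class.

\begin{dfn}\label{omega}
Let $\omega\in A^*\otimes_UP_d$ be the element that corresponds to
$\pi$ under (\ref{linalg}), that is, the unique one with
\begin{equation}\label{char}
  (\id\otimes_U\alpha)(\omega)=\pi(\alpha)
  \in A^*\otimes_UU=A^*,\qquad\alpha\in P_d^\vee.
\end{equation}
\end{dfn}

Under (\ref{linalg}), $\partial\omega$ corresponds to the map
$\gamma\mapsto\pi(\gamma\partial)=0$, so $\omega$ is a cycle. By
(\ref{char}), $[\omega]$ is the only class in $\Tor_d^U(A^*,A)$
for which the map $\Ext^d_U(A,U)\to A^*$ given by (\ref{ev}) with
$Z=U$ is the identity. This property is preserved by comparison
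maps of resolutions, so $[\omega]$ is canonical.

\subsection{Proof of Theorem~\ref{main}}
The last lemma uses nothing about $U$ beyond its ring structure.

\begin{lem}\label{five}
Let $Z$ be a bounded complex in $\umod$ with
$\Tor^U_q(A^*,Z_j)=0$ for all $j$ and all $q>0$. Then
$$
  \ev_\omega:H^m(\Hom_U(P,Z))\to H_{d-m}(A^*\otimes_UZ)
$$
is bijective for all $m\in\mathbb Z$.
\end{lem}
\begin{pf}
If $Z$ is a single module placed in some degree, the claim is that
$$
  0\to\Hom_U(P_0,Z)\to\cdots\to\Hom_U(P_d,Z)
  \xrightarrow{\ \ev_\omega\ }A^*\otimes_UZ\to0
$$
is exact. For $\alpha\in P_d^\vee$ and $y\in Z$, equation
(\ref{char}) shows that $\ev_\omega$ sends the map
$x\mapsto\alpha(x)y$ to $\pi(\alpha)\otimes_Uy$. So (\ref{linalg})
identifies this sequence, up to signs, with the result of applying
$\cdot\otimes_UZ$ to (\ref{dual}). It is exact because
$\Tor^U_q(A^*,Z)=0$ for $q>0$.

In general we use induction on the number of nonzero terms. The
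lowest one is a subcomplex $Z'$ of $Z$. The sequence
$0\to Z'\to Z\to Z/Z'\to0$ splits in each degree, so it stays
exact under $\Hom_U(P,\cdot)$ and under $A^*\otimes_U\cdot$. Now
$\ev_\omega$ maps the first resulting long exact sequence to the
second, and the five lemma applies.
\end{pf}

Let $M\in\umod$ satisfy $\Tor^A_q(M,A^*)=0$ for $q>0$. By
(\ref{tor}), we have $\Tor^U_q(A^*,B_M)=0$ for $q>0$. Each
$P_j\otimes M$ is a summand of a finite sum of copies of
$U\otimes M=B_M$, so Lemma~\ref{five} applies to $Z=P\otimes M$.
Hence
\begin{align*}
  \Ext^m_U(A,M)&\simeq H^m(\Hom_U(P,P\otimes M))\\
  &\xrightarrow{\ \ev_\omega\ }
  H_{d-m}(A^*\otimes_U(P\otimes M))
  \simeq\Tor^U_{d-m}(M\otimes A^*,A)
\end{align*}
is bijective. By Definition~\ref{cap} this map is
$\cdot\smallfrown[\omega]$, and Theorem~\ref{main} is proved.
\hfill$\Box$

\subsection{Comparison with \cite{KK}}\label{compare}
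We close by checking that for $A$-biprojective $U$, the objects in
Theorem~\ref{main} are those of \cite{KK}. This is not part of the
proof.

Write $u_+\otimes_\Aop u_-:=\beta^{-1}(u\otimes_A1)$. Then
$u\otimes_Ay=u_+(1\otimes_Au_-y)$ in $B_M$, so
Definition~\ref{action} reads
$$
  (y\otimes_Aw)u=u_-y\otimes_Awu_+.
$$
This is the action of \cite[Section~3.4]{KK}. The class $[\omega]$
corresponds to $\id_{A^*}$ under the isomorphism
$\Tor_d^U(A^*,A)\simeq\Hom_{U^\mathrm{op}}(A^*,A^*)$ induced by
(\ref{linalg}), which is its definition in
\cite[Section~4.2]{KK}.

In \cite[Section~3.5]{KK}, the cap product with a cocycle
$\psi:P_m\to M$ is computed on the projective resolution
$P\otimes P$ of $A$ by
\begin{equation}\label{theirs}
  w\otimes_U(x\otimes_Ax')\mapsto(\psi(x')\otimes_Aw)\otimes_Ux.
\end{equation}
Choose a comparison map $\delta:P\to P\otimes P$ and put
$f:=(\id_P\otimes\psi)\delta$, where
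$(\id_P\otimes\psi)(x\otimes_Ax')=(-1)^{mi}x\otimes_A\psi(x')$ for
$x\in P_i$. Then $Df=0$ and
$$
  (\varepsilon\otimes\id_M)f=\psi\,(\varepsilon\otimes\id_P)\delta.
$$
As $(\varepsilon\otimes\id_P)\delta$ is homotopic to $\id_P$, the
cocycle $f$ is a lift of $[\psi]$. By (\ref{flip}),
Definition~\ref{cap} therefore agrees with (\ref{theirs}) on
$\Tor_n^U(N,A)$, up to the Koszul sign $(-1)^{m(n-m)}$.

\end{document}
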